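# Optimal Pulse Counts for Approximate Trapped-Ion Compilations of QAOA

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of global Ising pulses and Pauli-$X$ bit flips needed to compile the Quantum Approximate Optimization Algorithm (QAOA) for Max-Cut on a weighted $n$-vertex graph, when large cuts must be preserved within a factor $1\pm\epsilon$. Moondra, Lotshaw, Mohler and Gupta achieved $O(n\log(n/\epsilon))$ pulses with $O(n\log(n/\epsilon)/\epsilon^2)$ operations in total. We show that $n+o(n)$ pulses suffice whenever $\epsilon\ge n^{-1/32}$, and that $(1-O(\sqrt\epsilon))n-1$ pulses can be necessary. This determines the worst-case pulse count, including its leading constant, as $\epsilon\to0$ in this range.

We also show that $O(n)$ pulses suffice down to $\epsilon=n^{-1/2+\theta}$ for every fixed $\theta>0$, and that the exponent $1/2$ is sharp. In the same range, $O(n\log\log(4/\epsilon))$ pulses can be achieved together with $O(n/\epsilon^2)$ total operations, and we prove that the latter bound is optimal. Our compilations run in randomized polynomial time. They encode edge weights by lines of a finite plane, so that one set of pulses supplies many bits of every weight.

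## 1 Introduction

Max-Cut is a standard benchmark for quantum optimization. Given a graph with nonnegative edge weights $c$, it asks for a bipartition of the vertices that maximizes the weight of the crossing edges. Each layer of QAOA [3] for this problem evolves the state under the cost Hamiltonian $C=\sum_{uv}c_{uv}\sigma^z_u\sigma^z_v$. Every hardware operation spent on this evolution adds noise, so short compilations of $C$ are valuable.

Trapped-ion simulators natively provide the uniform interaction $H_{\rm Ising}=\sum_{u<v}\sigma_u^z\sigma_v^z$. Rajakumar et al. [2] combined pulses of this interaction with bit flips to produce arbitrary couplings. Their UNION-OF-STARS algorithm uses at most $3n-2$ pulses for unweighted graphs and $O(n^2)$ for weighted graphs. Dinpazhouh and Hicks [4] lowered the unweighted bound to $2.5n+2$ and showed that an exact compilation of the path needs $n-1$ pulses.

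Moondra et al. [1] observed that weighted graphs become much cheaper if cut values may change by a factor $1\pm\epsilon$. Sparsification [5] gives $O(n/\epsilon^2)$ pulses. Writing the weights in binary and compiling one unweighted graph per bit gives $O(n\log(n/\epsilon))$ pulses. To our knowledge, these are the best known bounds for approximate compilation. Both pay a growing factor for precision, which suggests the question:

> *Must higher precision cost more pulses? What is the least number of pulses and bit flips that preserves the large cuts of every weighted graph?*

We show that precision costs no more than a constant factor until $\epsilon$ approaches $n^{-1/2}$. Table 1 summarizes the bounds.

**Table 1.** Worst-case bounds for weighted graphs. Here $\theta>0$ is any fixed constant, and the lower bounds assume that $\epsilon$ is below an absolute constant.

| Method | Range of $\epsilon$ | Pulses | Total operations | Reference |
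|---|---|---|---|---|
| UNION-OF-STARS | exact | $O(n^2)$ | $O(n^2)$ | [2] |
| Sparsification | all | $O(n/\epsilon^2)$ | $O(n/\epsilon^2)$ | [1, 5] |
| Sparsification and decomposition | all | $O(n\log\frac n\epsilon)$ | $O(\frac{n}{\epsilon^2}\log\frac n\epsilon)$ | [1] |
| SQUARE-DECOMPOSE | $\ge n^{-1/32}$ | $n+O(n^{31/32})$ | $O(n^2)$ | Theorem 1 |
| LINE-DECOMPOSE | $\ge n^{-1/2+\theta}$ | $O(n)$ | $O(n/\epsilon^{2+\theta})$ | Corollary 1 |
| LINE-DECOMPOSE | $\ge n^{-1/2}$ | $O(n\log\log\frac4\epsilon)$ | $O(n/\epsilon^2)$ | Corollary 1 |
| Lower bound | $\ge n^{-1/2+\theta}$ | $(1-O(\sqrt\epsilon))n-1$ | $\Omega(n/\epsilon^2)$ | Theorem 3 |
| Lower bound | $[2^{-n},n^{-1/2}]$ | $\Omega(n\log(2+\frac1{\epsilon\sqrt n}))$ | | Theorem 3 |

Our first contribution is a compilation with essentially one pulse per qubit. The main tool is an identity that writes a sparse matrix with large integer entries as a low-rank matrix minus a $0/1$ matrix. We apply it to an approximate square root of the shifted adjacency matrix. The $0/1$ part costs $n$ pulses, and everything else costs $o(n)$.

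Next, we apply the same identity to the adjacency matrix itself, in several rounds. This trades pulses against bit flips. One end of the trade-off removes the factor $\log(n/\epsilon)$ from the operation count of [1] without increasing the order of the pulse count, for every $\epsilon$.

Finally, we prove lower bounds for arbitrary compilations, including those with arbitrary real pulse lengths. They determine the optimal pulse count up to a constant factor outside the window $\epsilon=n^{-1/2\pm o(1)}$, and up to a factor $O(\log\log n)$ inside it.

Section 2 describes the model. Section 3 presents the algorithms, Section 4 the lower bounds, and Section 5 related work and open questions. The proofs are in the appendices.

## 2 Preliminaries

We fix notation and the compilation model, and then reduce to integer weights. Logarithms are in base 2.

**Graphs and Max-Cut.** Let $G=(V,E,c)$ have vertex set $V=[n]$, nonnegative weights and total weight $W>0$. We write $A_G$ for its weighted adjacency matrix, and $\delta_G(S)$ for the weight of the edges with exactly one endpoint in $S$. A cut is *non-trivial* if $\delta_G(S)\ge W/2$. The maximum cut is always non-trivial. We write $e_v$ for a standard basis vector and $|z|$ for the number of ones in a $0/1$ vector $z$.

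**Graph compilations.** We use the model of [1, 2]. A compilation is a sequence of operations, each of which is a bit flip on one qubit or an $H_{\rm Ising}$ pulse of real length $t_p$. The sign of $t_p$ is set by the laser detuning. Each qubit is flipped an even number of times overall.

Let $s_p(v)=-1$ if qubit $v$ has been flipped an odd number of times before pulse $p$, and $s_p(v)=1$ otherwise. A compilation with $k$ pulses produces the graph $G'$ with weights

$$c'_{uv}=\sum_{p=1}^k t_p\,s_p(u)s_p(v).\tag{1}$$

**Definition 1.** A compilation is an *$\epsilon$-compilation* of $G$ if $|\delta_{G'}(S)-\delta_G(S)|\le\epsilon\,\delta_G(S)$ for every non-trivial cut $S$ of $G$. We let $N_{\rm Ising}(n,\epsilon)$ be the least number of pulses that suffices for an $\epsilon$-compilation of every $n$-vertex graph. We define $N_{\rm Total}(n,\epsilon)$ in the same way for pulses plus bit flips.

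This is the guarantee in the main theorem of [1]. Our algorithms produce nonnegative weights and satisfy the stronger condition

$$|\delta_{G'}(S)-\delta_G(S)|\le \epsilon W/2\qquad\text{for all }S\subseteq V.\tag{2}$$

Under (2), an $\alpha$-approximate maximum cut of $G'$ is an $(\alpha-2\epsilon)$-approximate maximum cut of $G$. Our lower bounds use only Definition 1 and allow $G'$ to have negative weights.

**Graph rounding.** For additive error, sampling in proportion to weight is enough to sparsify a graph. The following lemma is a standard sampling argument in the style of Karger [6]. See [7] for a stronger notion of additive sparsification.

**Lemma 1.** *Let $\epsilon\in(0,1)$, $\mu=\lceil70/\epsilon^2\rceil$ and $\eta=W/(\mu n)$. Independently round each $c_e/\eta$ up or down to an integer $a_e$ with mean $c_e/\eta$, and let $H$ be the graph with weights $a_e$. With probability at least $1-2e^{-n}$, the total weight of $H$ is at most $2\mu n$ and $|\eta\,\delta_H(S)-\delta_G(S)|\le\epsilon W/4$ for all $S$.*

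This is the only random step in our algorithms.

## 3 Trapped-ion compilations using line decomposition

Section 3.1 introduces the two tools shared by our algorithms. Section 3.2 minimizes pulses, and Section 3.3 controls bit flips as well. Proofs are given in Appendix A.

### 3.1 Clique expansions and the line identity

A *clique expansion* of a symmetric matrix is a representation $\sum_{p=1}^k t_pz_pz_p^\top$ with real $t_p$ and nonzero $z_p\in\{0,1\}^n$. Its *length* is $k$ and its *size* is $\sum_p|z_p|$. Length and size add when expansions are added, and are unchanged by scaling.

**Lemma 2.** *If $A_{G'}+\lambda I$ has a clique expansion of length $k$ and size $f$ for some $\lambda\in\mathbb R$, then $G'$ has an exact compilation with $k+1$ pulses and $2f$ bit flips.*

The diagonal must be constant only in the final sum, and not in the individual pieces. The next lemma provides those pieces. Its part (ii) is UNION-OF-STARS [2] in this notation.

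**Lemma 3.**

1. *For $x,y\in\{0,1\}^n$, the matrix $xy^\top+yx^\top$ has a clique expansion of length at most $4$ and size at most $2(|x|+|y|)$.*
2. *The adjacency matrix of an unweighted graph with $m$ edges has an expansion of length at most $4n$ and size at most $4m$.*

Our main tool is as follows. Place vertices at points of the plane $\mathbb F_q^2$ and draw $w$ lines through a vertex $u$. The lines cover $u$ exactly $w$ times and every other vertex at most once. Therefore

$$w\,e_u=(\text{sum of $w$ line indicators})-(\text{a $0/1$ vector}).$$

The same family of lines serves every vertex and every value of $w$. Set systems with small intersections are a classical way to approximate the identity matrix in low rank; see Alon [8] for that problem. Here we keep the error term, because its entries are $0$ or $1$ and it can be compiled exactly.

**Lemma 4 (Line identity).** *Let $q$ be prime, let $M\le q$, and let $B\in\{0,\dots,M\}^{n\times n}$. Suppose that $V$ is partitioned into $b$ blocks of at most $q^2$ vertices, and that each column of $B$ has at most one nonzero entry in each block. Put $r=bMq$. Then*

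$$B=PX-Z$$

*for $0/1$ matrices $P$, $X$, $Z$ of dimensions $n\times r$, $r\times n$ and $n\times n$, with these properties:*

- *(a) Each column of $P$ has at most $q$ ones, and each row has exactly $M$.*
- *(b) If column $v$ of $B$ sums to $\beta_v$, then column $v$ of $X$ has $\beta_v$ ones and column $v$ of $Z$ has at most $q\beta_v$.*
- *(c) $X_{\ell v}=1$ only if some $u$ has $P_{u\ell}=1$ and $B_{uv}>0$.*

### 3.2 Reduction to $n+o(n)$ pulses

Let $A$ be an adjacency matrix with bounded row sums, and let $B=MI+A$ for a large integer $M$. Then

$$\frac{B^2}{2M}=\frac M2I+A+\frac{A^2}{2M},\tag{3}$$

so $B^2/(2M)$ is close to $A$ away from the diagonal. The entries of $B$ are too large for its columns to serve as cliques. Lemma 4 replaces $B$ by the $0/1$ matrix $Z$ at the price of a low-rank correction. With $Y=(B-Z)X^\top$, we will obtain

$$B^2=\sum_{v=1}^nZ_vZ_v^\top+\frac12\sum_{\ell=1}^r\left(P_\ell Y_\ell^\top+Y_\ell P_\ell^\top\right),\tag{4}$$

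where subscripts denote columns. The first sum consists of at most $n$ cliques. The second is cheap when $q\gg M$, since $r$ is then much smaller than $n$.

---

**Algorithm 1: SQUARE-DECOMPOSE**

*Input:* a weighted graph $G$ and $\epsilon\in(0,1)$.

1. Obtain $H,\mu,\eta$ from Lemma 1. Set $D=\mu^2$ and $M=\mu^5$, and choose a prime $q\in[\mu^6,2\mu^6]$.
2. Assign each edge of $H$ that has an endpoint of weighted degree above $D$ to one such endpoint. Expand the resulting weighted stars bit by bit. Let $A$ be the adjacency matrix of the remaining edges.
3. Color $V$ greedily so that vertices at distance one or two in $A$ get different colors. Split the color classes into as few blocks of size at most $q^2$ as possible.
4. Apply Lemma 4 to $B=MI+A$. Expand $B^2/(2M)$ using (4), writing the entries of $Y$ in binary.
5. Split $V$ into as few groups as possible such that each group $\Gamma$ has at most $\mu$ vertices and $(A^2)_{vv}$ takes a single value $\alpha_\Gamma$ on it. For each group, add the term $\frac{D^2-\alpha_\Gamma}{2M}\mathbf 1_\Gamma\mathbf 1_\Gamma^\top$.
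6. Multiply the sum of these expansions by $\eta$, and return the compilation from Lemma 2.

---

**Theorem 1.** *Given a weighted graph $G$ and $\epsilon\in(0,1)$, SQUARE-DECOMPOSE returns, with probability at least $1-2e^{-n}$, a compilation of a graph $G'$ with nonnegative weights such that:*

1. *Cuts: $G'$ satisfies (2).*
2. *Pulses: there are at most $n+O(\epsilon n+\epsilon^{-31})$ pulses.*
3. *Total operations: there are $O(n/\epsilon^{33})$ operations.*

*In particular, $N_{\rm Ising}(n,\epsilon)\le n+O(n^{31/32})$ for all $\epsilon\ge n^{-1/32}$.*

The last statement follows by running the algorithm with error $n^{-1/32}$. That compilation has $O(n^2)$ operations, since at most $2n$ flips surround each pulse. We have not optimized the exponents.

### 3.3 Reduction in total operations with few pulses

Our second algorithm compiles the rounded graph $H$ exactly. Binary decomposition spends $O(n)$ pulses on a single bit of the weights. Lemma 4 lets us spend $O(n)$ pulses on a digit in base $q$, and sparser graphs permit larger $q$. The obstacle is that two neighbors of a vertex may fall in the same block. We postpone such edges to a later round.

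**Lemma 5.** *Let $256\le L\le n$. Suppose a graph has $m'\le n^2/L$ edges, with positive integer weights below $L^2$. In polynomial time we can discard at most $m'L^{-1/4}/\sqrt2$ edges and find, for the adjacency matrix of the others, a clique expansion of length $O(n)$ and size $O(L^{1/4}m')$.*

The postponed edges form a sparser graph, so the next round can use a larger $L$. As a result $L$ grows doubly exponentially. The starting value $\kappa$ of $L$ sets the trade-off between pulses and flips.

---

**Algorithm 2: LINE-DECOMPOSE**

*Input:* a weighted graph $G$, $\epsilon\in(0,1)$ and $\kappa\ge256$.

1. Obtain $H,\mu,\eta$ from Lemma 1. Let $h\ge0$ be the least integer for which $m:=2\mu n/2^h$ is at most $n^2/\kappa$.
2. Expand the $h$ lowest bits of the weights $a_e$ as $h$ scaled unweighted graphs. Let $F$ be the graph with weights $\lfloor a_e/2^h\rfloor$, omitting edges of weight zero.
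3. Set $L=\kappa$. While $\kappa m/L>n$, apply Lemma 5 to the edges of $F$ with weight below $L^2$, delete the expanded edges from $F$, and replace $L$ by $L^{5/4}$.
4. Expand the remaining edges of $F$ one at a time.
5. Multiply the expansions from steps 3 and 4 by $2^h$ and add those from step 2. Multiply the result by $\eta$, and return the compilation from Lemma 2.

---

**Theorem 2.** *Given a weighted graph $G$, $\epsilon\in(0,1)$ and $\kappa\ge256$, LINE-DECOMPOSE returns, with probability at least $1-2e^{-n}$, a compilation of a reweighted subgraph $G'$ of $G$ such that:*

1. *Cuts: $G'$ has nonnegative weights and satisfies (2).*
2. *Pulses: the number of pulses is*
$$O\!\left(n\log\Big(2+\frac{\log(1/\epsilon)}{\log\kappa}\Big)+n\log\Big(2+\frac{\kappa}{\epsilon^2n}\Big)\right).$$
3. *Total operations: there are $O(\kappa n/\epsilon^2)$ operations.*

Substituting $\kappa=256$ and $\kappa=256\,\epsilon^{-\theta}$ gives the two ends of the trade-off.

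**Corollary 1.** *Let $G$ be a weighted graph on $n$ vertices.*

- *(a) For every $\epsilon\in(0,1)$, $G$ has an $\epsilon$-compilation with $O(n/\epsilon^2)$ operations, of which $O\big(n\log\log\frac4\epsilon+n\log(2+\frac1{\epsilon\sqrt n})\big)$ are pulses.*
- *(b) For $0<\theta<1/2$ and $\epsilon\ge n^{-1/2+\theta}$, $G$ has an $\epsilon$-compilation with $O(n/\epsilon^{2+\theta})$ operations, of which $O(n\log(1/\theta))$ are pulses.*

Sparsification alone also achieves $O(n/\epsilon^2)$ operations [1], but its bound on pulses is then $O(n/\epsilon^2)$ as well. Both of our algorithms run in time polynomial in the input size and $1/\epsilon$.

## 4 Lower bounds on pulses and total operations

For exact compilation, eigenvalues of the adjacency matrix are known to bound the number of pulses from below [4, 9]. Definition 1 gives much less information, since it constrains only large cuts and only approximately. Our first step is to show that, for suitable graphs, it still controls the individual couplings on average.

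**Lemma 6.** *Let $G$ be bipartite with every weighted degree at most $W/8$. Suppose an $\epsilon$-compilation of $G$ produces $G'$, and let $R=A_{G'}-A_G$ have rows $R_u$. Then*

$$\sum_{u\in V}\|R_u\|_2\le K\epsilon W,\qquad K=2^{14}.$$

We combine this lemma with a robust version of the rank argument, and with two counting arguments. The latter follow the approach of lower bounds for cut sketches [10, 11]. Since pulse lengths are real numbers, we count cells of hyperplane arrangements in place of bit strings. Proofs are given in Appendix B.

**Theorem 3.** *Let $n\ge40$ and $0<\epsilon\le\epsilon_0:=2^{-18}$. Then:*

1. *Leading constant:* $N_{\rm Ising}(n,\epsilon)\ge(1-128\sqrt\epsilon)\,n-1$.
2. *High precision:* $N_{\rm Ising}(n,\epsilon)=\Omega\big(n\cdot\min\{n,\ \log(2+\frac{1}{\epsilon\sqrt n})\}\big)$.
3. *Total operations: if $\epsilon\ge n^{-1/2}$, then* $N_{\rm Total}(n,\epsilon)=\Omega\big(\frac n{\epsilon^2}\cdot\frac{\log(2\epsilon^2n)}{\log n}\big)$.

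Comparing Theorem 3 with Theorem 1 and Corollary 1 gives the following.

**Corollary 2.** *Fix $0<\theta<1/2$ and let $n\to\infty$. Then*

$$N_{\rm Ising}(n,\epsilon)=\begin{cases}(1\pm o(1))\,n&\text{if } \epsilon\ge n^{-1/32}\text{ and }\epsilon\to0,\\ \Theta(n)&\text{if } n^{-1/2+\theta}\le\epsilon\le\epsilon_0,\\ \Theta\big(n\log\frac1{\epsilon\sqrt n}\big)&\text{if } 2^{-n}\le\epsilon\le n^{-1/2}/\log n.\end{cases}$$

*In the second range, $N_{\rm Total}(n,\epsilon)=\Theta(n/\epsilon^2)$.*

In particular, the pulse count of binary decomposition [1] has the optimal order for $2^{-n}\le\epsilon\le n^{-1/2-\theta}$. For $\epsilon\ge n^{-1/2+\theta}$, its logarithmic factor is unnecessary.

## 5 Conclusion

We showed that approximate compilation of weighted Max-Cut instances requires asymptotically one global pulse per qubit, even at inverse-polynomial error. The pulse count stays linear until the error approaches $n^{-1/2}$, and above that threshold the optimal number of operations is $\Theta(n/\epsilon^2)$.

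Other work has pursued different objectives. Baßler, Heinrich and Kliesch [12] and Friese et al. [13] minimize the total evolution time of exact compilations. The latter use a number of pulses linear in the number of interaction terms, which is quadratic in $n$ for $H_{\rm Ising}$. Clique expansions are also related to the cut decompositions of Frieze and Kannan [14] and of Oveis Gharan and Trevisan [15]. Those have few terms for dense graphs or graphs of low threshold rank, whereas our bounds hold for all graphs.

Our results concern operation counts and are asymptotic. The constants are large, and we have not tested the algorithms numerically. We also make no claim about total evolution time, which governs the dephasing model of [1].

Two gaps remain. We do not know whether $O(n)$ pulses and $O(n/\epsilon^2)$ operations can be achieved simultaneously. We also do not know whether the $\log\log n$ factor near $\epsilon=n^{-1/2}$ is necessary.

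## A Omitted proofs from Sections 2 and 3

### A.1 Rounding, clique expansions and the line identity

**Proof of Lemma 1.** The variables $a_e-c_e/\eta$ are independent, have mean zero and are bounded by $1$. Each has variance at most $c_e/\eta$, so their variances sum to at most $\mu n$. By Bernstein's inequality, their sum over a fixed edge set exceeds $\epsilon\mu n/4$ in absolute value with probability at most

$$2\exp\left(-\frac{(\epsilon\mu n/4)^2}{2(\mu n+\epsilon\mu n/12)}\right)\le2e^{-\epsilon^2\mu n/35}\le 2e^{-2n}.$$

Take a union bound over all cuts and the full edge set, which are at most $2^n$ sets. The lemma follows because $\eta\mu n=W$. ∎

**Proof of Lemma 2.** Let $A_{G'}+\lambda I=\sum_pt_pz_pz_p^\top$. The diagonal entries give $\sum_pt_pz_p(u)=\lambda$ for every $u$. With $s_p=\mathbf 1-2z_p$, it follows for $u\ne v$ that

$$\sum_p\frac{t_p}4s_p(u)s_p(v)=\frac14\sum_pt_p-\lambda+c'_{uv}.$$

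For each $p$, flip the qubits in the support of $z_p$, apply a pulse of length $t_p/4$, and flip them back. One further pulse of length $\lambda-\frac14\sum_pt_p$, with no flips, cancels the constant. ∎

**Proof of Lemma 3.** Let $z_1,z_2,z_3$ be the indicators of the positions where $(x,y)$ equals $(1,0)$, $(0,1)$ and $(1,1)$, respectively. Let $z_0=z_1+z_2+z_3$. Expanding both sides shows that

$$xy^\top+yx^\top=z_0z_0^\top+z_3z_3^\top-z_1z_1^\top-z_2z_2^\top.$$

The size is $2|z_0|\le2(|x|+|y|)$, which proves (i).

For (ii), partition the edges into at most $n$ stars. A star with center $v$ and $d\ge1$ leaves has adjacency matrix $e_vy^\top+ye_v^\top$ with $|y|=d$. By (i), it has an expansion of size at most $2(1+d)\le4d$. ∎

**Proof of Lemma 4.** Identify each block with a subset of $\mathbb F_q^2$. For each block, each slope $\sigma\in\{0,\dots,M-1\}$ and each intercept $\tau\in\mathbb F_q$, give $P$ one column. This column indicates the vertices of the block that lie on the line $y=\sigma x+\tau$. There are $r$ columns, and (a) holds.

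Let $\ell(u,\sigma)$ index the line of slope $\sigma$ through $u$ in its block. For $0\le w\le M$, define

$$z(u,w)=\sum_{\sigma<w}\big(P_{\ell(u,\sigma)}-e_u\big).$$

Two lines through $u$ with different slopes meet only at $u$. Hence $z(u,w)$ is a $0/1$ vector, supported in the block of $u$, with at most $qw$ ones.

Set $Z_v=\sum_uz(u,B_{uv})$. Set $X_{\ell v}=1$ exactly when $\ell=\ell(u,\sigma)$ for some $u$ and some $\sigma<B_{uv}$. The vertices $u$ with $B_{uv}>0$ lie in distinct blocks. So $Z_v$ is a $0/1$ vector, and no line arises twice for the same $v$. Therefore column $v$ of $PX$ equals

$$\sum_u\sum_{\sigma<B_{uv}}P_{\ell(u,\sigma)}=\sum_uB_{uv}e_u+Z_v.$$

This proves $PX=B+Z$. Properties (b) and (c) follow from the definitions of $X$ and $Z$. ∎

### A.2 Analysis of SQUARE-DECOMPOSE

**Proof of Theorem 1.** Assume that the event of Lemma 1 holds. We bound the cost of each step and then the error.

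*Vertices of high degree.* Consider a vertex with weighted degree $\Delta_v>D$. Binary expansion splits its assigned edges into at most $1+\log\Delta_v$ scaled unweighted stars. The function $(1+\log x)/x$ decreases for $x\ge2$, and the weighted degrees sum to at most $4\mu n$. So the total number of stars is at most

$$4\mu n\cdot\frac{1+\log D}{D}=O\!\left(\frac{n\log\mu}{\mu}\right).$$

The stars have at most $2\mu n$ edges altogether, since a weight $a_e$ has at most $a_e$ nonzero bits. By Lemma 3, step 2 has length $O(n\log\mu/\mu)$ and size $O(\mu n)$. It contributes nothing to the diagonal.

*The blocks.* The matrix $A$ has nonnegative integer entries, zero diagonal and row sums at most $D$. Each vertex has at most $D^2$ others within distance two, so step 3 uses at most $D^2+1$ colors. It therefore creates $b\le n/q^2+D^2+1$ blocks.

Column $v$ of $B=MI+A$ is supported on $v$ and its neighbors, which all have different colors. The entries of $B$ are at most $M\le q$. Thus Lemma 4 applies, with

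$$r=bMq\le\frac{nM}q+(D^2+1)Mq\le\frac n\mu+4\mu^{15}.$$

*The square.* Since $PX=B+Z$, we have $PY^\top=(B+Z)(B-Z)^\top$. Adding the transpose gives $PY^\top+YP^\top=2BB^\top-2ZZ^\top$. As $B$ is symmetric, this proves (4).

Each row of $B$ has at most $D+1$ nonzero entries. By Lemma 4(a) and (c), each row of $X$ has at most $q(D+1)$ ones. So the entries of $Y=(B-Z)X^\top$ are integers of absolute value at most $Mq(D+1)=\mu^{O(1)}$.

Writing its positive and negative parts in binary, we express each $Y_\ell$ as a linear combination of $O(\log\mu)$ vectors in $\{0,1\}^n$, all supported within the support of $Y_\ell$. By Lemma 3(i), step 4 has length $n+O(r\log\mu)$.

For its size, note that the columns of $B$ sum to at most $2M$. By Lemma 4(b), each column of $Z$ has at most $2Mq$ ones, and each column of $X$ has at most $2M$. The matrix $Y$ is the sum over $v$ of the outer product of column $v$ of $B-Z$ with column $v$ of $X$. It therefore has $O(nM^2q)=O(n\mu^{16})$ nonzero entries. The matrix $P$ has $nM$ ones. Hence step 4 has size $O(n\mu^{16}\log\mu)$.

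*The diagonal.* Each $(A^2)_{vv}$ is an integer between $0$ and $D^2$. So step 5 creates at most $n/\mu+D^2+1$ groups, of total size $n$. By (3), every diagonal entry after this step equals $\frac M2+\frac{D^2}{2M}$. Thus Lemma 2 applies.

*The error.* Before scaling by $\eta$, the compiled graph is $H$ plus additional nonnegative weights, which come from $A^2/(2M)$ and from the groups. The entries of $A^2$ sum to at most $nD^2$, and each group has at most $\mu$ vertices. The additional weight is therefore at most

$$\frac12\cdot\frac{nD^2+n\mu D^2}{2M}\le\frac n2.$$

After scaling, it changes any cut by at most $\eta n/2=W/(2\mu)\le\epsilon W/4$. Together with Lemma 1, this proves (i).

Summing over the steps, the length is

$$n+O\!\left(\frac{n\log\mu}{\mu}+\mu^{15}\log\mu\right)=n+O(\epsilon n+\epsilon^{-31}),$$

and the size is $O(n\mu^{16}\log\mu)=O(n/\epsilon^{33})$. The length of an expansion never exceeds its size, so Lemma 2 gives (ii) and (iii). ∎

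### A.3 Analysis of LINE-DECOMPOSE

**Proof of Lemma 5.** Let $q$ be the largest prime at most $L^{1/8}$. By Bertrand's postulate, $L^{1/8}<2q\le q^2$. So $L^2<q^{32}$, and every weight has at most $32$ digits in base $q$.

*Orientation.* Direct each edge toward the endpoint with more incident edges, breaking ties arbitrarily. If $v$ has out-degree $d_v$, then each of its out-neighbors has at least $d_v$ incident edges. Hence $d_v^2\le2m'$.

*Blocks.* Create $b=\lceil2n/q^2\rceil$ empty blocks of capacity $q^2$. A *conflict* consists of a vertex and two of its out-neighbors that lie in the same block. Insert the vertices one at a time, each into a non-full block where it creates the fewest new conflicts.

At least $n/q^2$ blocks are non-full at all times. Consider a vertex and a pair of its out-neighbors. When the later member of the pair is inserted, at most one choice of block makes this triple a conflict. Averaging over the non-full blocks at each insertion, the total number of conflicts is at most

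$$\frac{q^2}n\sum_v\binom{d_v}2\le\frac{q^2}{n}\cdot\frac{m'\sqrt{2m'}}2\le\frac{m'L^{-1/4}}{\sqrt2}.$$

The last step uses $q^2\le L^{1/4}$ and $m'\le n^2/L$. Discard one of the two edges in each conflict.

*Expansion.* Fix a digit position. Let $B_{uv}$ be that digit of the weight of the retained edge $v\to u$, or zero if there is no such edge. Lemma 4 applies with $M=q$, and gives $r=bq^2\le3n$. Writing $x_\ell$ for row $\ell$ of $X$, viewed as a column vector,

$$B+B^\top=\sum_{\ell=1}^r\big(P_\ell x_\ell^\top+x_\ell P_\ell^\top\big)-\sum_{v=1}^n\big(Z_ve_v^\top+e_vZ_v^\top\big).$$

By Lemma 3(i), this yields an expansion of length at most $16n$.

Let $\beta\le qm'$ be the sum of the entries of $B$, and omit the terms with $x_\ell=0$ or $Z_v=0$. By Lemma 4(a) and (b), the first sum has size at most $2(q+1)\sum_\ell|x_\ell|=2(q+1)\beta$. The second has size at most $4\sum_v|Z_v|\le4q\beta$. The total is $O(q^2m')=O(L^{1/4}m')$.

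Adding the $32$ digit positions, scaled by the corresponding powers of $q$, completes the proof. ∎

**Proof of Theorem 2.** Assume that the event of Lemma 1 holds. The algorithm expands the adjacency matrix of $G'=\eta H$ exactly. So Lemma 2 applies with $\lambda=0$, and Lemma 1 gives (i).

In step 2 we have $h=O(\log(2+\kappa/(\epsilon^2n)))$. The $h$ unweighted graphs have at most $2\mu n$ edges altogether. By Lemma 3(ii), this step has length $O(hn)$ and size $O(\mu n)$. It leaves a graph $F$ with positive integer weights summing to at most $m$, where $\kappa m\le n^2$.

We claim that $F$ has at most $\kappa m/L$ edges whenever the loop condition is tested. This holds initially, since $L=\kappa$. Suppose it holds at the start of a round. The loop condition gives $L<\kappa m/n\le n$, and $F$ has at most $n^2/L$ edges, so Lemma 5 applies. At most $m/L^2$ edges have weight $L^2$ or more. The number of edges left after the round is thus at most

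$$\frac{\kappa m}{L}\left(\frac{L^{-1/4}}{\sqrt2}+\frac1L\right)\le\frac{\kappa m}{L^{5/4}},$$

where we used $L\ge256$. This proves the claim.

After $j$ rounds we have $L=\kappa^{(5/4)^j}$, and the loop has ended once $L\ge2\mu\kappa$. The number of rounds is therefore at most

$$1+\log_{5/4}\left(1+\frac{\log(2\mu)}{\log\kappa}\right)=O\!\left(\log\Big(2+\frac{\log(1/\epsilon)}{\log\kappa}\Big)\right).$$

Each round has length $O(n)$ and size $O(\kappa mL^{-3/4})$. Since $L$ at least quadruples in each round, these sizes sum to $O(\kappa m)$.

By the claim, at most $n$ edges reach step 4. Each is a scaled copy of $e_ue_v^\top+e_ve_u^\top$, so this step has length and size $O(n)$. Summing the lengths gives (ii). The total size is $O(\kappa\mu n)$, which gives (iii). ∎

## B Omitted proofs from Section 4

### B.1 From large cuts to couplings

**Proof of Lemma 6.** Identify a cut with a vector $x\in\{\pm1\}^n$, and let

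$$\phi(x)=\delta_{G'}(x)-\delta_G(x)=\frac12\sum_{u<v}R_{uv}(1-x_ux_v).$$

We have $|\phi(x)|\le\epsilon W$ on non-trivial cuts. Let $x^*$ be the bipartition of $G$, whose cut value is $W$. Let $x^U$ be $x^*$ with the signs on $U$ reversed. Put $\tilde R_{uv}=R_{uv}x^*_ux^*_v$, and write $\tilde R(U,U')=\sum_{u\in U,\,v\in U'}\tilde R_{uv}$.

The *volume* of a vertex set is the sum of its weighted degrees in $G$. Fill parts greedily, closing a part once its volume reaches $W/8$. This partitions $V$ into at most $17$ parts, each of volume below $W/4$.

Let $U$ and $U'$ be disjoint sets, each contained in a single part. Reversing the signs on a set lowers the cut value by at most its volume. So $x^*$, $x^U$, $x^{U'}$ and $x^{U\cup U'}$ are all non-trivial. In the following combination, only pairs with one endpoint in $U$ and one in $U'$ survive:

$$\phi(x^*)-\phi(x^U)-\phi(x^{U'})+\phi(x^{U\cup U'})=-2\tilde R(U,U').$$

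Hence $|\tilde R(U,U')|\le2\epsilon W$. Splitting arbitrary disjoint sets $U,U'$ along the parts gives $|\tilde R(U,U')|\le17^2\cdot2\epsilon W=578\,\epsilon W$.

Now let $x,y\in\{\pm1\}^n$, and let $T\subseteq V$ be uniformly random. Since $\tilde R$ has zero diagonal,

$$x^\top\tilde Ry=4\,\mathbb E_T\sum_{u\in T,\ v\notin T}\tilde R_{uv}x_uy_v.$$

Grouped by the signs of $x$ and $y$, the inner sum is a signed sum of four terms $\tilde R(U,U')$ with disjoint arguments. So $|x^\top\tilde Ry|\le9248\,\epsilon W$. Maximizing over $x$ gives $\|\tilde Ry\|_1\le9248\,\epsilon W$ for every $y$.

For uniformly random $y$, Khintchine's inequality states that $\mathbb E|\langle z,y\rangle|\ge\|z\|_2/\sqrt3$ for every $z\in\mathbb R^n$. Apply it to each row of $\tilde R$. These rows have the same norms as the rows of $R$, so

$$\sum_u\|R_u\|_2\le\sqrt3\cdot9248\,\epsilon W\le2^{14}\epsilon W.\qquad∎$$

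### B.2 The leading constant

**Proof of Theorem 3(i).** Let $G$ be the path in which edge $\{i,i+1\}$ has weight $\sqrt{i(n-i)}$. Its adjacency matrix is the spin operator $2J_x$ for spin $(n-1)/2$. Its eigenvalues are therefore $n-1,\,n-3,\,\dots,\,-(n-1)$.

Every weight lies between $\min\{i,n-i\}$ and $n/2$. So $\lfloor n^2/4\rfloor\le W\le n^2/2$, and all weighted degrees are at most $n\le W/8$. Thus Lemma 6 applies.

Consider an $\epsilon$-compilation with $k<n$ pulses, and put $\lambda=\sum_pt_p$. By (1),

$$A_G+\lambda I+R=\sum_{p=1}^kt_ps_ps_p^\top,$$

which has rank at most $k$. Let $d=n-k$. Mirsky's theorem [16] states that the trace-norm distance from an $n\times n$ matrix to the matrices of rank at most $k$ equals the sum of its $d$ smallest singular values.

The eigenvalues of $A_G+\lambda I$ are spaced $2$ apart, so its $j$th smallest singular value is at least $j-1$. Also, the trace norm of $R=\sum_ue_uR_u^\top$ is at most $\sum_u\|R_u\|_2$. Hence

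$$\frac{d(d-1)}2\le\sum_u\|R_u\|_2\le\frac{K\epsilon n^2}2.$$

This gives $d\le1+128\sqrt\epsilon\,n$. ∎

### B.3 The counting bounds

Both remaining arguments use the following fact.

**Fact.** *Fix the sign vectors $s_1,\dots,s_k$. As the pulse lengths range over $\mathbb R^k$, any $h$ tests of the form "$c'_{uv}>\tau$" have at most $(h+1)^k$ joint outcomes.*

Indeed, each $c'_{uv}$ is linear in the pulse lengths by (1). Choose one witness in $\mathbb R^k$ for each outcome. Raising the thresholds slightly moves all the hyperplanes off the witnesses without changing any outcome. Finally, $h$ hyperplanes cut $\mathbb R^k$ into at most $\sum_{i\le k}\binom hi\le(h+1)^k$ open cells.

**Proof of Theorem 3(ii).** Let $Q=\min\{2^n,\lfloor1/(16K\epsilon\sqrt n)\rfloor\}$. If $Q<16$, then $1/(\epsilon\sqrt n)=O(1)$ and the claim follows from part (i). So assume $Q\ge16$.

Take the balanced complete bipartite graph, which has $N=\lfloor n^2/4\rfloor$ edges. Consider all $Q^N$ ways to give its edges weights in $\{Q+1,\dots,2Q\}$. Each weighting has $QN\le W\le2QN$, and weighted degrees at most $Q(n+1)\le W/8$. By the Cauchy–Schwarz inequality and Lemma 6, any $\epsilon$-compilation satisfies

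$$\sum_{e\in E}|R_e|\le\sqrt n\sum_u\|R_u\|_2\le2K\epsilon\sqrt n\,QN\le N/8.$$

So at most $N/4$ edges have $|R_e|\ge1/2$. Call them *exceptional*. The weight of any other edge is determined by comparing $c'_e$ with the $Q-1$ half-integers between $Q+1$ and $2Q$.

Suppose every weighting has an $\epsilon$-compilation with $k$ pulses, padding with pulses of length zero if necessary. Then a weighting is determined by four pieces of data:

- the sign vectors, with at most $2^{nk}$ possibilities;
- the outcomes of the $N(Q-1)$ comparisons, with at most $(NQ)^k\le2^{2nk}$ possibilities by the Fact;
- the set of exceptional edges, with at most $2^N$ possibilities;
- the weights of those edges, with at most $Q^{N/4}$ possibilities.

Thus $Q^N\le2^{3nk+N}Q^{N/4}$. Since $\log Q\ge4$,

$$3nk\ge N\left(\tfrac34\log Q-1\right)\ge\tfrac12N\log Q.$$

Hence $k=\Omega(n\log Q)$, which is the claimed bound. ∎

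**Proof of Theorem 3(iii).** Set

$$a=\lfloor n/2\rfloor,\qquad d=\lfloor1/(32K^2\epsilon^2)\rfloor,\qquad g=\lfloor a/d\rfloor.$$

The assumptions on $\epsilon$ give $d\ge8$ and $g\ge256\,\epsilon^2n\ge256$.

Take $a$ left vertices and $d$ groups of $g$ right vertices, leaving any other vertices isolated. Consider the $g^{ad}$ unweighted graphs in which each left vertex has exactly one neighbor in each group. Each has $W=ad$ and maximum degree at most $a\le W/8$.

By Lemma 6 and Markov's inequality, in any $\epsilon$-compilation at least $a/2$ left vertices $u$ satisfy $\|R_u\|_2\le2K\epsilon d$. Such a row has at most $16K^2\epsilon^2d^2\le d/2$ entries of absolute value $1/2$ or more.

Call a pair consisting of a left vertex $u$ and a group *clean* if $|R_{uv}|<1/2$ for all $v$ in the group. At least $ad/4$ pairs are clean. For a clean pair, the neighbor of $u$ is the unique $v$ in the group with $c'_{uv}>1/2$.

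Suppose every graph in the family has an $\epsilon$-compilation with at most $f$ operations. Then a graph is determined by four pieces of data:

- the sequence of operations without pulse lengths, with at most $(n+2)^f$ possibilities, since each position holds one of $n$ flips, a pulse or nothing;
- the outcomes of at most $n^2/4$ tests "$c'_{uv}>1/2$", with at most $(n^2/4+1)^f$ possibilities by the Fact;
- the set of clean pairs, with at most $2^{ad}$ possibilities;
- the neighbors in the other pairs, with at most $g^{3ad/4}$ possibilities.

Since $(n+2)(n^2/4+1)\le n^3$, we obtain $g^{ad}\le n^{3f}\,2^{ad}\,g^{3ad/4}$. As $\log g\ge8$,

$$f\ \ge\ \frac{ad\,\big(\tfrac14\log g-1\big)}{3\log n}\ \ge\ \frac{ad\log g}{24\log n}=\Omega\!\left(\frac n{\epsilon^2}\cdot\frac{\log(2\epsilon^2n)}{\log n}\right).\qquad∎$$
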